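\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand\opt{\ensuremath{\mathrm{opt}}}
\newcommand\lev{\ensuremath{\mathrm{lev}}}
\newcommand\sync{\ensuremath{\mathsf{Sync}}}
\newcommand\cand{\ensuremath{\mathrm{Cand}}}
\newcommand\ee{\ensuremath{\mathbb{E}}}
\newcommand\zz{\ensuremath{\mathbb{Z}}}

\title{Lempel-Ziv: the price of parsing on-line\\ is $\Theta(\log^2 n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The LZ'78 decoder accepts many parsings of a given word besides the greedy
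  one, and finding the shortest is NP-hard. How close can an on-line encoder
  come to it? Since the work of De~Agostino, Storer and Silvestri in the
  1990s, the best possible ratio on words of length $n$ has been known to lie
  between $\log n$ and $n^{1/4}$, the latter being the ratio of the greedy
  parsing. We show that it is $\Theta(\log^2 n)$:
  \begin{itemize}
  \item A deterministic parser with no look-ahead, running in time
    $O(n\log n)$, always stays within a factor $16\log^2(2n)$ of the optimum
    (Theorem~\ref{thm:upper}). As far as we know, no ratio $o(n^{1/4})$ had
    been obtained in polynomial time, even off-line.
  \item Every on-line parser loses a factor $\Omega(\log^2 n)$ on some binary
    word, even if it is randomised, has unlimited time, and reads
    $n^{1/2-\epsilon}$ letters ahead (Theorem~\ref{thm:lower}).
  \end{itemize}
  Both bounds also hold for LZW. The proofs grow out of the analysis of the
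  ``one-bit catastrophe'' by Lagarde and Perifel.
\end{abstract}

\section{Introduction}

Imagine that you maintain the encoder of a file format based on
LZ'78~\cite{LZ78}. The decoders are installed everywhere and cannot be
changed. They expect the file to be cut into blocks, each of which is an
earlier block followed by one letter. The textbook encoder makes every block
as long as it can, but the decoder does not check this: you may end a block
early if that puts the next one in a better place. Can you make good use of
this freedom while reading the file only once, from left to right? We
determine, up to a constant factor, how well this can be done.

\subsection*{Greedy and optimal parsings}

The difficulty is that the blocks cover the text and form the dictionary at
the same time, so that moving one cut changes what is available ever after.
De~Agostino and Storer~\cite{DS96} proved that minimising the number of blocks
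is NP-hard, and that no on-line algorithm achieves a sublogarithmic ratio.
De~Agostino and Silvestri~\cite{DS97} then showed that the greedy parsing is
within a factor $O(n^{1/4})$ of the optimum, and used de Bruijn sequences to
show that this is tight for greedy. We are not aware of any later improvement
on either side.

Two neighbouring lines of work have a different benchmark. Non-greedy parsing
was tested by Horspool~\cite{Hor95}, and the flexible parsing of Matias and
Sahinalp~\cite{MS99} is optimal when the dictionary keeps being built by the
greedy rule, wherever the cuts are made (see~\cite{Kop24} for a recent
account). There the encoder does not choose the dictionary. One can also
compare LZ'78 with the smallest grammar, which gives the ratio
$\Theta((n/\log n)^{2/3})$~\cite{CLL05,BHH21}. Against grammars a polynomial
loss is due to the format itself, since every parsing has at least $\sqrt n$
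blocks. Our question concerns the part of the loss that is due to the encoder.

\subsection*{Synchronisation}

Lagarde and Perifel~\cite{LP18} showed that one bit added in front of a word
can take its greedy parsing from $\Theta(\sqrt n)$ to $\Theta(n^{3/4})$
blocks, and no further. Their method is to lay two parsings, a green one and a
red one, on the same text. Few red blocks straddle a green cut. Each of the
others is a suffix of a word of the green dictionary, and red blocks are
distinct, so it remains to count suffixes. The catastrophe occurs because the
red parsing may enter the same piece of text at many different offsets, so
that a single green word accounts for polynomially many red blocks.

We take an optimal parsing as the green one, and design a red parsing for
which a green word accounts for only $O(\log n)$ distinct blocks. Every
position receives a \emph{level}, computed from the letters on its left, and
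one rule is added to the greedy algorithm:
\begin{center}
  \emph{also end the block on reaching a level higher than that of its start.}
\end{center}
This rule repeats at most $O(\log n)$ old blocks for each new one, which gives
the ratio $O(\log^2 n)$. The levels come from a known technique, locally
consistent parsing~\cite{SV94,MSU97}, based on the deterministic coin tossing
of Cole and Vishkin~\cite{CV86}. Our variant is close to the edit-sensitive
parsing of Cormode and Muthukrishnan~\cite{CM07}, relatives of which have been
used for on-line grammar compression~\cite{MST12}. We arrange it so that a
level is known without any delay.

Both logarithms are necessary. To prove this we return to the hard words
of~\cite{LP18}, which are concatenations of prefixes of a de Bruijn sequence,
and lengthen each prefix by a random amount. As in that paper, a long block
reveals its position in the sequence, and all its prefixes must have been
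blocks as well. The argument of~\cite{LP18} relies on the blocks being
distinct, however, whereas our parser may repeat them at will. We replace it
by an induction over scales that applies to every parsing.

\subsection*{Organization of the paper}

Section~\ref{sec:def} defines parsings and on-line parsers, and states the
results. Section~\ref{sec:upper} describes our parser and proves the upper
bound. Section~\ref{sec:lower}, which can be read independently of it, proves
the lower bound. Section~\ref{sec:future} lists the questions that remain.

\section{Parsings, parsers and results}
\label{sec:def}

\subsection{Basic notations}

The \emph{positions} of a word $w=w_0\cdots w_{n-1}$ are the integers
$0,\dots,n$. They lie between letters, position $i$ having $i$ letters on its
left. The factor between positions $i$ and $j$ is written
$w[i..j)=w_i\cdots w_{j-1}$. The alphabet is arbitrary unless stated
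otherwise. We write $\log$ for the binary logarithm and $\ln$ for the natural
one.

\subsection{LZ'78 parsings}

\begin{definition}
  A \emph{parsing} of $w$ is a decomposition $w=b_1\cdots b_k$ into non-empty
  \emph{blocks}, where each $b_i$ is either a letter or of the form $b_ja$
  with $j<i$ and $a$ a letter. The least possible $k$ is denoted by $\opt(w)$.
\end{definition}

The positions where a block starts or ends are the \emph{cuts}. A block is
\emph{new} if it differs from all earlier blocks, and \emph{old} otherwise.
The greedy parsing is the one in which all blocks, except perhaps the last,
are new. An immediate induction gives the following property, which we use
throughout:
\begin{center}
  (P)\quad Every non-empty proper prefix of a block is an earlier block.
\end{center}
In particular, the blocks of a parsing of size $k$ have at most $k$ distinct
non-empty prefixes altogether.

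\subsection{On-line parsers and results}

\begin{definition}
  A \emph{parser} $\mathcal A$ maps each word $w$, possibly using random bits,
  to a parsing of $w$, whose number of blocks is written $|\mathcal A(w)|$. It
  is \emph{on-line with look-ahead $\Lambda=\Lambda(n)$} if, on words of
  length $n$, whether $i$ is a cut depends only on $n$, on the random bits,
  and on the first $i+\Lambda$ letters. Its \emph{ratio} at length $n$ is
  $$\max_{|w|=n}\frac{\ee\,|\mathcal A(w)|}{\opt(w)}.$$
\end{definition}

The greedy parser is on-line with look-ahead $0$. So is ours, and it does not
need to know $n$ either.

\begin{theorem}\label{thm:upper}
  There is a deterministic on-line parser $\sync$ with look-ahead $0$, running
  in time $O(n\log n)$, such that every word $w$ of length $n\geq1$ satisfies
  $$|\sync(w)|\leq 16\log^2(2n)\cdot\opt(w).$$
\end{theorem}

The matching lower bound holds in a far more generous model.

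\begin{theorem}\label{thm:lower}
  There is a constant $c>0$ with the following property. For every
  $\epsilon\in(0,1/2)$ and all sufficiently large $n$, every randomised
  on-line parser with look-ahead at most $n^{1/2-\epsilon}$ has ratio at least
  $c\,\epsilon^2\log^2n$ on binary words of length $n$.
\end{theorem}

\begin{remark}
  In an LZW parsing~\cite{Wel84} with unbounded dictionary, each block is a
  letter or an earlier block $b_j$ followed by the first letter of $b_{j+1}$.
  This is a parsing in our sense. Conversely, detaching the last letter of
  every block of length at least $2$ turns a parsing into an LZW parsing at
  most twice as large, and this can be done on-line with one more letter of
  look-ahead. Hence the best on-line ratio for LZW is $\Theta(\log^2n)$ too.
\end{remark}

Our analysis also shows that the polynomial blow-up found in~\cite{LP18} can
be avoided without touching the decoder.

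\begin{corollary}\label{cor:edit}
  If $w'$ is obtained from a word $w$ of length $n\geq 2$ by inserting,
  deleting or changing one letter, then $|\sync(w')|=O(\log^2n)\cdot|\sync(w)|$.
\end{corollary}

\section{Upper bound}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:upper}. The case $n=1$ is trivial,
so we fix a word $w$ of length $n\geq2$ and set
$$J=\lfloor\log_{3/2}n\rfloor,\qquad Q=2\lceil\log n\rceil.$$
These two numbers occur only in the analysis.

\subsection{Marks and levels}

For each $j\geq0$ we define a set of positions called \emph{$j$-marks}. The
factor between two consecutive $j$-marks is a \emph{$j$-piece}, and it carries
an integer called its \emph{name}.

Every position is a $0$-mark, so the $0$-pieces are the letters. Distinct
letters receive the names $0,1,2,\dots$ in order of first appearance. Now let
$0=p_0<p_1<\dots<p_M$ be the $j$-marks, and let $\nu_t$ be the name of the
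piece between $p_{t-1}$ and $p_t$. The next level is built as follows.
\begin{enumerate}
\item For $t\geq2$, the mark $p_t$ gets a \emph{colour} $\chi_t$. If
  $\nu_{t-1}=\nu_t$, then $\chi_t=0$. Otherwise, let $b\geq0$ be the index of
  the lowest bit on which the two names differ, and let
  $\chi_t=1+2b+(\text{bit $b$ of }\nu_t)$.
\item The mark $p_t$ is a \emph{$j$-anchor} if $t=0$, or if $t\geq4$ and
  $\chi_{t-2}<\chi_{t-1}\geq\chi_t$.
\item Let $p_{t'}$ be the last $j$-anchor with $t'\leq t$. Then $p_t$ is a
  $(j+1)$-mark if and only if $t-t'$ is even.
\item Each $(j+1)$-piece consists of one or two $j$-pieces, and so determines
  a tuple of one or two names. The distinct tuples are numbered $0,1,2,\dots$
  in order of first appearance, and the name of the piece is the number of its
  tuple.
\end{enumerate}
The \emph{level} $\lev(i)$ of a position $i\geq1$ is the largest $j$ such that
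$i$ is a $j$-mark. By induction on $j$, everything defined up to position $i$
depends only on $w[0..i)$, and two $j$-pieces with the same name are equal as
words.

\begin{lemma}\label{lem:levels}
  The following hold for every $j$.
  \begin{enumerate}
  \item Colours lie in $[0,Q]$, and $\chi_t=\chi_{t+1}$ implies $\chi_t=0$.
  \item Of two consecutive $j$-marks, at least one is a $(j+1)$-mark.
  \item There are at most $(2/3)^jn$ $j$-pieces. In particular
    $\lev(i)\leq J$ for all $i\geq1$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Names are smaller than $n$, which bounds the colours. If
  $\chi_t=\chi_{t+1}\neq0$, both colours have the same $b$, and $\nu_t$ and
  $\nu_{t+1}$ agree on bit $b$. This contradicts the choice of $b$ for
  $\chi_{t+1}$.

  If $p_t$ is not a $(j+1)$-mark, its index is at odd distance from that of
  the last anchor. Then $p_{t+1}$ is either an anchor or at even distance from
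  the last one, which proves the second point.

  Two consecutive marks cannot both be anchors, since $p_1$ is not one and
  otherwise we would have both $\chi_{t-1}\geq\chi_t$ and $\chi_{t-1}<\chi_t$.
  A $(j+1)$-piece made of a single $j$-piece ends at an anchor. It therefore
  starts at a $(j+1)$-mark that is not an anchor, and so it follows a
  $(j+1)$-piece made of two $j$-pieces. Thus $(j+1)$-pieces contain at least
  $3/2$ $j$-pieces on average, and the third point follows.
\end{proof}

\subsection{The parser}

The first block of $\sync(w)$ is the first letter of $w$. A block that starts
at a position $s\geq1$ ends at the first position $e>s$ such that
\begin{itemize}
\item $w[s..e)$ is not an earlier block, or
\item $\lev(e)>\lev(s)$, or
\item the input ends at $e$.
\end{itemize}
This is a parsing, because $w[s..e-1)$ is empty or an earlier block. It is
computed on-line with look-ahead $0$. There are at most $3n$ pieces in all,
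each of which is coloured and named in time $O(\log n)$ with balanced search
trees. Keeping the blocks in a trie, we obtain a total time of $O(n\log n)$.

For instance, in $w=0^{16}$ the only anchor is position $0$, the $j$-marks are
the multiples of $2^j$, and the parsing is $0.0.00.000.0.0000.0000$.

\begin{lemma}\label{lem:parser}
  \begin{enumerate}
  \item If $\sync(w)$ has $N$ new blocks, then $|\sync(w)|\leq(J+1)N+1$.
  \item If $w[s..e)$ is a block of $\sync(w)$ with $s\geq1$, then no
    $\lev(s)$-mark lies strictly between $s$ and $e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Set the last block aside. Every other old block ends at a higher level than
  it starts, so at most $J$ of them are consecutive. The first block is new,
  and the first point follows.

  Let $j=\lev(s)$. As $s$ is not a $(j+1)$-mark, the next $j$-mark is one, by
  Lemma~\ref{lem:levels}. The block cannot go beyond it.
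\end{proof}

\subsection{Green and red blocks}

It remains to count new blocks. We compare $\sync(w)$, whose blocks are called
\emph{red}, with an arbitrary decomposition of $w$ into \emph{green} blocks.

\begin{proposition}\label{prop:new}
  Let $w=u_1\cdots u_k$, where the words $u_i$ are non-empty and have $P$
  distinct non-empty prefixes altogether. Then the number of new blocks of
  $\sync(w)$ is at most
  $$2(J+1)\,k+(J+2Q+3)\,P.$$
\end{proposition}

Two occurrences of a word may carry different marks, since marks depend on
what comes before. We first single out those that do not. Consider an
occurrence $w[\alpha..\beta)$ of a non-empty word, and put $c_0=\alpha$. If
$c_j$ is defined, let
$$c_j=q_0<q_1<q_2<\cdots$$
be the $j$-marks in $[c_j,\beta]$. We call them the \emph{safe} $j$-marks of
the occurrence. Let $c_{j+1}$ be the first $j$-anchor $q_t$ with $t\geq4$; if
there is none, the process stops. Since $c_j$ is a non-zero $j$-mark for
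$j\geq1$, only indices $j\leq J$ occur.

\emph{Zone} $j$ is the set of safe $j$-marks that are smaller than $\beta$,
and smaller than $c_{j+1}$ if it exists. A mark $q_t$ of zone $j$ is
\emph{redundant} if $t\geq2$ and its colour as a $j$-mark is $0$. Otherwise it
is \emph{essential}. Observe that replacing $\beta$ by a smaller position
$e>\alpha$ only removes the safe marks greater than $e$, and removes from the
zones the marks greater than or equal to $e$.

\begin{lemma}\label{lem:safe}
  Measured from $\alpha$, the safe marks, the zones and the essential marks
  are the same in all occurrences of a given word in $w$.
\end{lemma}
\begin{proof}
  We show by induction on $j$ that the safe $j$-marks, and the names of the
  $j$-pieces between them, are the same in all occurrences. This is clear for
  $j=0$. The colour of $q_t$ depends on the two pieces before it, and whether
  $q_t$ is an anchor depends on the four pieces before it. Hence the colours
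  for $t\geq2$, the anchors for $t\geq4$, and $c_{j+1}$ are the same in all
  occurrences. As $c_{j+1}$ is an anchor, the $(j+1)$-marks from $c_{j+1}$ on
  are determined by the anchors from $c_{j+1}$ on. Finally, equal tuples of
  names receive equal names.
\end{proof}

A zone can be very long, but only because it contains a periodic stretch.

\begin{lemma}\label{lem:zone}
  A zone has at most $2Q+2$ essential marks, and its redundant marks are
  consecutive.
\end{lemma}
\begin{proof}
  Let $q_0,\dots,q_r$ be the zone, and write $\chi_t$ for the colour of $q_t$.
  None of $q_4,\dots,q_r$ is an anchor, so in the sequence
  $\chi_2,\dots,\chi_r$ a strict increase can only be followed by a strict
  increase. The sequence is therefore non-increasing and then strictly
  increasing. By Lemma~\ref{lem:levels}, equal neighbours are zeroes. Thus the
  zeroes are consecutive and each of the $Q$ other colours occurs at most
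  twice.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:new}]
  In each non-empty zone of each green block, we place a \emph{barrier} on the
  first mark, and another on the last redundant mark if there is one. In
  particular every green block starts with a barrier. A red block $w[s..e)$ is
  a \emph{junction block} if there is a barrier in $[s,e)$, and an
  \emph{offset block} otherwise. There are at most $2(J+1)k$ barriers, hence
  at most that many junction blocks.

  For a non-empty prefix $v$ of a green block, let $\cand(v)$ be the set of
  suffixes of $v$ that start
  \begin{itemize}
  \item[(a)] at the last safe $i$-mark strictly before the end of $v$, for
    some $i$, or
  \item[(b)] at an essential mark of the last non-empty zone of $v$.
  \end{itemize}
  By Lemma~\ref{lem:safe} this set depends only on the word $v$, and by
  Lemma~\ref{lem:zone} it has at most $(J+1)+(2Q+2)$ elements. New blocks are
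  distinct words, so it suffices to show that every offset block belongs to
  one of the $P$ sets $\cand(v)$.

  Let $w[s..e)$ be an offset block. It lies in a green block
  $w[\alpha..\beta)$, with $\alpha<s<e\leq\beta$. In this green block, let $j$
  be the largest index such that $c_j\leq s$. If $c_{j+1}$ exists, it is a
  barrier or equals $\beta$, so $c_{j+1}\geq e$. Let $i=\lev(s)$. There are
  three cases.
  \begin{itemize}
  \item Case 1: $i\leq j$. Then $s\geq c_i$, so $s$ is a safe $i$-mark, and by
    Lemma~\ref{lem:parser} it is the last one before $e$. The block is in
    $\cand(w[\alpha..e))$ by~(a).
  \item Case 2: $i>j$, so that $s$ is a $j$-mark and belongs to zone $j$, and
    $s$ is essential. The last non-empty zone of $w[\alpha..e)$ is zone $j$,
    and the block is in $\cand(w[\alpha..e))$ by~(b).
  \item Case 3: $i>j$ and $s$ is redundant in zone $j$. Let
    $q_{t_1},\dots,q_{t_2}$ be the redundant marks of this zone. As $q_{t_2}$
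    is a barrier and $s\leq q_{t_2}$, we have $e\leq q_{t_2}$. All the
    $j$-pieces between $q_{t_1-1}$ and $q_{t_2}$ have the same name, so they
    are copies of one word, and the block starts at the beginning of a copy.
    Hence $w[s..e)=w[s'..e')$ for $s'=q_{t_1-1}$ and some $e'<e$. The mark
    $s'$ is essential, and zone $j$ is the last non-empty zone of
    $w[\alpha..e')$. The block is in $\cand(w[\alpha..e'))$ by~(b).\qedhere
  \end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
  Take an optimal parsing as the green decomposition. Then $k=\opt(w)$, and
  $P\leq k$ by~(P). Lemma~\ref{lem:parser} and Proposition~\ref{prop:new} give
  $$|\sync(w)|\leq(J+1)(3J+2Q+5)\,k+1.$$
  We have $J+1\leq1.71\log(2n)$ and $3J+2Q+5\leq9.13\log(2n)$. Since
  $\log(2n)\geq2$, the right-hand side is at most $16\log^2(2n)\,k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edit}]
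  Let $k=\opt(w)\leq|\sync(w)|$. In an optimal parsing of $w$, the edit turns
  one block into $uau'$, where $u$ is a prefix of that block, $u'$ is a suffix
  of it and $|a|\leq1$. By~(P), $|u'|\leq k$. This decomposes $w'$ into at most
  $k+2$ non-empty words with at most $2k+1$ non-empty prefixes. Apply
  Proposition~\ref{prop:new} and Lemma~\ref{lem:parser} to $w'$.
\end{proof}

\section{Lower bound}
\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. We construct a random binary word $w$ of
length $n$ whose optimum is $O(\sqrt n)$ on average, and on which every
deterministic on-line parser makes $\Omega(\sqrt n\log^2n)$ blocks on average.
The parameters are collected in Figure~\ref{fig:parameters}.

\begin{figure}[h]
  \centering
  \fbox{$\def\arraystretch{1.5}
    \begin{array}{ll}
      n & \text{sufficiently large in terms of $\epsilon$}\\
      L=2^m & \text{the largest power of two with $20L^2\leq n$}\\
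      \ell & \text{the largest power of two with $\ell\leq L/m^3$}\\
      \Lambda=\lfloor n^{1/2-\epsilon}\rfloor & \text{the look-ahead}\\
      C\geq1 & \text{the absolute constant of Proposition~\ref{prop:slow}}\\
      A & \text{the largest power of two with $A\leq\epsilon m/C$}
    \end{array}$}
  \caption{The parameters of Section~\ref{sec:lower}.}
  \label{fig:parameters}
\end{figure}

Since $n<80L^2$ and $2^{CA}\leq L^\epsilon$, for large $n$ we have
$$m^2+m\leq\Lambda,\qquad 2^{CA}\Lambda\leq\ell,\qquad 2\leq A\leq m.$$

\subsection{De Bruijn sequences}

Let $x=(x_i)_{i\in\zz}$ be a cyclic binary de Bruijn sequence of order $m$,
repeated in both directions~\cite{dB46}. It has period $L$ and the following
property:
\begin{center}
  $(\star)$\quad Each binary word of length $m$ starts in $x$ at exactly one
  position modulo $L$.
\end{center}
Thus a factor of length at least $m$ determines, modulo $L$, where it starts
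and ends. The \emph{density} of a set of integers of period $L$ is the
fraction of residues modulo $L$ that it contains.

\subsection{Overview of the proof}

The main part of $w$ consists of longer and longer prefixes of $x$. To parse
it well, one must grow long blocks along $x$, one letter at a time, and hence
end a long block at almost every position of $x$. This is harmless when the
prefix stops right there. When it goes on, the parser has to resume from an
arbitrary position of $x$.

We let every prefix go on for $\ell$ more letters with probability $1/2$, and
then again, and so on. An off-line parser extends its long block only when the
prefix stops, and otherwise cuts beforehand at a multiple of $\ell$. An
on-line parser finds out too late, so it has to resume from a constant
fraction of all positions.

It could prepare for this by storing blocks of lengths $2,4,8,\dots$ at
suitable positions, as $\sync$ does. Heuristically, $A$ such scales take $AL$
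new blocks, and each of these forces the parser to resume once more, at a cost
of $A$. So a budget of $A^2L$ blocks should pay for about $A$ scales, too few
to get from $\Lambda$ to $\ell$. Proposition~\ref{prop:slow} proves that no
strategy does better. The steps are the following.
\begin{itemize}
\item Lemmas~\ref{lem:opt} and~\ref{lem:body} bound the optimum and locate the
  long factors of $x$ in $w$.
\item Lemma~\ref{lem:escape} shows that resuming from a ``slow'' position
  takes many blocks, and Proposition~\ref{prop:slow} states that most
  positions are slow. Theorem~\ref{thm:lower} follows.
\item Lemma~\ref{lem:landing} shows that few long blocks end at slow
  positions. Lemma~\ref{lem:double} deduces that most slow positions are
  slower still, and iterating it proves the proposition.
\end{itemize}

\subsection{Construction and first properties}

A \emph{round} is a word $x[a..b)\,\bar x_b$, where $\bar x_b$ is the
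complement of $x_b$. We call $x[a..b)$ its \emph{body} and $\bar x_b$ its
\emph{stop letter}. The positions of the body are numbered $a,\dots,b$, as in
$x$, and the body \emph{reaches} $e$ if $e\leq b$.

Let $g_1,\dots,g_{4L}$ be independent non-negative integers with
$\Pr(g_t\geq i)=2^{-i}$, so that $\ee\,g_t=1$. The word $w$ is the prefix of
length $n$ of the following infinite word.
\begin{enumerate}
\item \emph{Preparation.} For $q=0,\dots,L/\ell-1$, and for $i=1,\dots,\ell$,
  write the round with body $x[q\ell..q\ell+i)$.
\item \emph{Main part.} Let $f_1=\ell+1$. For $t=1,\dots,4L$, write the round
  with body $x[0..f_t+g_t\ell)$, called \emph{main round $t$}. Set
  $f_{t+1}=f_t+1$ if $g_t=0$, and $f_{t+1}=f_t$ otherwise.
\item \emph{Padding.} Write zeroes forever.
\end{enumerate}
There are $5L$ rounds. A draw is \emph{typical} if $\sum_tg_t\leq8L$ and at
least $L$ of $g_1,\dots,g_{3L}$ are zero. By Chebyshev's inequality this has
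probability $1-o(1)$. In a typical draw the last $L$ bodies have length at
least $L$. Moreover, the rounds have total length at most
$$L(\ell+1)+4L(\ell+4L+1)+8L\ell\leq20L^2\leq n,$$
so they all fit in $w$.

\begin{lemma}\label{lem:opt}
  $\ee\,\opt(w)\leq31L$.
\end{lemma}
\begin{proof}
  We parse the infinite word and truncate at position $n$, which gives a
  parsing by~(P). Each stop letter is a block, and so is each body of the
  preparation.

  When main round $t$ begins, $x[0..f_t-1)$ will be an earlier block. This is
  true for $t=1$. If $g_t=0$, the body is one block, which maintains the
  invariant. Otherwise, let $q=\lfloor(f_t-1)/\ell\rfloor$. We take
  $x[0..q\ell)$ as one block and cut the rest of the body at the multiples of
  $\ell$. This gives $g_t+1$ words, all of which are bodies of the
  preparation since $\ell$ divides $L$.

  The padding is parsed as $0.00.000\cdots$, and at most
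  $\lceil\sqrt{2n}\rceil\leq13L$ of these blocks meet $w$. The total is at most
  $2L+\sum_t(g_t+3)+13L$, whose expectation is $31L$.
\end{proof}

\begin{lemma}\label{lem:body}
  In a typical draw, consider an occurrence in $w$ of a factor of $x$ of
  length at least $m^2+m$. Without its first $m^2$ letters, it lies inside a
  single body.
\end{lemma}
\begin{proof}
  Call a stop letter \emph{firm} if its body has length at least $m$. By
  $(\star)$, a firm stop letter and the $m$ letters before it do not form a
  factor of $x$. So the occurrence contains no firm stop letter after its
  first $m$ letters.

  The firm stop letters divide $w$ into stretches. The last one is the
  padding, which cannot contain the rest of the occurrence because $0^{m+1}$
  is not a factor of $x$. Every other stretch is a body, possibly preceded by
  rounds with bodies of lengths $1,\dots,m-1$. These short rounds have at most
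  $m^2-m$ letters in all.
\end{proof}

Now fix a typical draw and any parsing of $w$. For $a\in\zz$, let $H(a)$ be
the length of the longest block of the form $x[a..a+i)$, or $0$ if there is
none. For $e\in\zz$, define
$$R_0(e)=e+\Lambda,\qquad
R_{t+1}(e)=\max_{e\leq a\leq R_t(e)}\bigl(a+H(a)\bigr).$$
This sequence is non-decreasing in $t$. It bounds how far $t$ blocks can
travel along $x$ from a starting point in $[e,e+\Lambda]$.

\begin{definition}
  For positive integers $T$ and $h$, the position $e$ is \emph{$(T,h)$-slow}
  if $R_T(e)<e+h$.
\end{definition}

Being slow depends only on $e$ modulo $L$, and is preserved when $h$
increases.

\begin{lemma}\label{lem:escape}
  Let $e$ be a $(T,h)$-slow position of a body that reaches $e+h$. If this
  body has a cut in $[e,e+\Lambda]$, then it has at least $T$ cuts strictly
  between $e$ and $e+h$.
\end{lemma}
\begin{proof}
  Suppose that a block starts at a position $a\in[e,R_t(e)]$ of the body,
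  where $t<T$. By~(P), its part inside the body is itself a block, so that
  part ends no later than $a+H(a)\leq R_{t+1}(e)<e+h$. This is before the end
  of the body, so that part is the whole block. Apply this $T$ times, starting
  from the given cut.
\end{proof}

\subsection{Proof of the lower bound}

The theorem rests on the next proposition, which concerns all parsings,
on-line or not. We prove it in Section~\ref{sec:slow}.

\begin{proposition}\label{prop:slow}
  There is an absolute constant $C\geq1$ such that the following holds for
  every power of two $A\geq2$. If the draw is typical and the parsing has at
  most $A^2L$ blocks, then for some $h\leq2^{CA}\Lambda$ the $(16A^2,h)$-slow
  positions have density at least $0.9$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
  Fix a deterministic on-line parser $\mathcal A$ with look-ahead $\Lambda$.
  We show that
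  \begin{equation}\label{eq:goal}
    \ee\,|\mathcal A(w)|>A^2L/10.
  \end{equation}
  Averaging over random bits extends~\eqref{eq:goal} to randomised parsers. By
  Lemma~\ref{lem:opt}, their ratio is then at least $A^2/310$. This proves the
  theorem, because $A\geq\epsilon m/(2C)$ and $m\geq(\log n)/3$.

  An \emph{attempt} is a pair $(t,e)$ with $e\geq\ell$ such that:
  \begin{itemize}
  \item the body of main round $t$ reaches $e+\Lambda$, and that position lies
    in $w$;
  \item this body has no cut in $(e-\ell,e]$;
  \item if $v$ is the factor of $w$ that goes from the last cut before
    position $e$ of this body to its position $e+\Lambda$, then $v$ is not one
    of the blocks on the left of that cut, but $v$ without its last letter is.
  \end{itemize}
  By~(P), the block in progress at an attempt must end in $(e,e+\Lambda]$. The
  third condition and~(P) also show that a block gives rise to at most one
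  attempt. By the second condition, distinct attempts therefore lie at least
  $\ell$ apart in $w$.

  For each residue of $e$ modulo $L$ we keep only the leftmost attempt, if
  there is one. Let $X\leq L$ be the number of attempts kept, and let $Y$ be
  the number of those whose body reaches $e+\ell$.

  \medskip\noindent\textbf{First step: $\ee\,Y\geq\ee\,X/2$.}
  Fix $t$, $e$ and $g_1,\dots,g_{t-1}$, and condition on the body of main
  round $t$ reaching $e+\Lambda$. This determines the text up to that
  position, hence all cuts up to position $e$ of the body, hence whether
  $(t,e)$ is an attempt and whether it is kept. The conditioning only imposes
  a lower bound on the geometric variable $g_t$. So the body reaches
  $e+\Lambda+\ell$ with conditional probability at least $1/2$. Now sum over
  $t$ and $e$.

  \medskip
  Call a draw \emph{cheap} if it is typical and $|\mathcal A(w)|\leq A^2L$.

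  \medskip\noindent\textbf{Second step: in a cheap draw, $X\geq0.99L$.}
  One of the last $L$ bodies has at most $A^2$ cuts in $[1,L]$. Consider its
  positions $e'\in(3\ell,L]$ with no cut in $(e'-3\ell,e')$. Their number is
  at least $L-3\ell(A^2+1)\geq0.99L$.

  For such an $e'$, the factor $x[e'-3\ell..e')$ lies inside a block, so
  by~(P) some block $v$ ends with it. Consider the leftmost block equal to
  $v$. By Lemma~\ref{lem:body}, its last $2\ell$ letters lie in a body. This
  body is too long for the preparation, so it belongs to a main round $t$. By
  $(\star)$, the block ends there at a position $e''\equiv e'\pmod L$, with
  $e''\geq2\ell$. The block is new and has length at least $3\ell$, and
  $1\leq\Lambda\leq\ell$, so $(t,e''-\Lambda)$ is an attempt. Distinct values
  of $e'$ give distinct residues.

  \medskip\noindent\textbf{Third step: in a cheap draw, $Y\leq0.17L$.}
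  Since $2^{CA}\Lambda\leq\ell$, Proposition~\ref{prop:slow} shows that at
  most $0.1L$ residues are not $(16A^2,\ell)$-slow. By Lemma~\ref{lem:escape},
  an attempt counted in $Y$ whose position is slow is followed by $16A^2$ cuts
  within less than $\ell$ letters. As attempts are at least $\ell$ apart, no
  cut is counted twice. Hence $Y\leq0.1L+L/16$.

  \medskip
  Suppose that~\eqref{eq:goal} fails. By Markov's inequality, a draw is then
  cheap with probability at least $0.9-o(1)\geq0.89$. It follows that
  $\ee\,X\geq0.88L$ and $\ee\,Y\leq0.17L+0.11L=0.28L$, which contradicts the
  first step.
\end{proof}

\subsection{Most positions are slow}
\label{sec:slow}

It remains to prove Proposition~\ref{prop:slow}. We fix a typical draw, a
power of two $A\geq2$, and a parsing with at most $A^2L$ blocks.

In the next two lemmas, $T\in[1,8A^2]$ and $h\geq\Lambda$ are integers,
$S\subseteq\zz$ is the set of $(T,h)$-slow positions, and
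$$G(a)=\bigl|S\cap[a+h,\,a+H(a)]\bigr|.$$
Thus $G(a)$ counts the blocks $x[a..e)$ of length at least $h$ for which $e$
is slow.

\begin{lemma}\label{lem:landing}
  $\displaystyle\sum_{a=0}^{L-1}G(a)\leq\frac{41A^2L}{T}$.
\end{lemma}
\begin{proof}
  The words $x[a..e)$ counted by the sum are blocks by~(P), and they are
  distinct by $(\star)$. For each of them, choose a block of the parsing equal
  to it. By Lemma~\ref{lem:body}, the last $m$ letters of this block lie in a
  body. By $(\star)$, it ends at a slow position of that body.

  The chosen blocks have length at least $h$, so their ends are at least $h$
  apart in $w$. In each of the $5L$ rounds, at most one of them ends less than
  $h$ letters before the end of the body. By Lemma~\ref{lem:escape}, each of
  the others is followed by $T$ cuts within less than $h$ letters, and no cut
  is counted twice. The sum is therefore at most $5L+A^2L/T$, and
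  $5\leq40A^2/T$.
\end{proof}

Since long blocks rarely cover slow positions, $T$ further blocks cannot take
us much further. To see this, we measure distances by counting slow positions
only. A block multiplies the distance already covered by a large factor only
if it starts close to the origin $e$, and a given block is close to few
origins.

\begin{lemma}\label{lem:double}
  Let $z>0$ and $0<\eta<1$, and let
  $$h'=\left\lfloor h\cdot\frac{9(T+1)}{\eta}\cdot(1+z)^T\cdot
    \Bigl(1+\frac1z\Bigr)^{41A^2/(\eta T)}\right\rfloor.$$
  If $S$ has density $\sigma$, then the $(2T,h')$-slow positions have density
  at least $\sigma-2\eta$.
\end{lemma}
\begin{proof}
  We may assume that $S$ is not empty. For $e\in S$ and $y\geq e$, let
  $N(e,y)=|S\cap[e,y]|\geq1$. Writing $\ln_+=\max(\ln,0)$, put
  $$\Phi(e)=\sum_{a\geq e}\ln_+\frac{1+G(a)/N(e,a)}{1+z}.$$

  \medskip\noindent\textbf{Growth from one position.}
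  Fix $e\in S$. For $T\leq t\leq2T$, write $R_t=R_t(e)$ and
  $$d_t=N(e,R_t)+th.$$
  As $e$ is slow, $d_T\leq(T+1)h$. If $R_{t+1}=R_t$, then
  $d_{t+1}=d_t+h\leq(1+2/T)d_t$. Otherwise $R_{t+1}=a_t+H(a_t)$ for some
  $a_t\in[e,R_t]$. The interval $(R_t,R_{t+1}]$ is then contained in
  $(a_t,a_t+H(a_t)]$, so it has at most $h+G(a_t)$ elements of $S$. Using
  $d_t\geq Th$ and $d_t\geq N(e,a_t)$, we get
  $$d_{t+1}\leq d_t+2h+G(a_t)\leq
  d_t\Bigl(1+\frac2T\Bigr)\Bigl(1+\frac{G(a_t)}{N(e,a_t)}\Bigr).$$
  The positions $a_t$ of these steps are distinct, because the values
  $a_t+H(a_t)$ strictly increase. Multiplying the $T$ inequalities and using
  $(1+2/T)^T<9$ yields
  \begin{equation}\label{eq:growth}
    N(e,R_{2T})\leq d_{2T}\leq9(T+1)\,h\,(1+z)^T\exp(\Phi(e)).
  \end{equation}

  \medskip\noindent\textbf{Averaging over positions.}
  Fix $a$. As $e$ runs through the elements of $S$ that are at most $a$, the
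  number $N(e,a)$ takes each positive integer value once. For $G>0$,
  $$\sum_{N\geq1}\ln_+\frac{1+G/N}{1+z}\leq
  \int_0^{G/z}\ln\frac{1+G/y}{1+z}\,dy=G\ln\Bigl(1+\frac1z\Bigr),$$
  and the sum vanishes for $G=0$. The terms of $\Phi$ do not change when $e$
  and $a$ are both shifted by $L$. We may therefore exchange the two sums, and
  Lemma~\ref{lem:landing} gives
  $$\sum_{e\in S\cap[0,L)}\Phi(e)\leq
  \sum_{a=0}^{L-1}G(a)\ln\Bigl(1+\frac1z\Bigr)\leq
  \frac{41A^2L}{T}\ln\Bigl(1+\frac1z\Bigr).$$
  Consequently, outside a set of density at most $\eta$, every $e\in S$
  satisfies
  \begin{equation}\label{eq:phi}
    \Phi(e)\leq\frac{41A^2}{\eta T}\ln\Bigl(1+\frac1z\Bigr).
  \end{equation}

  \medskip\noindent\textbf{Back to ordinary distances.}
  Call $e\in S$ \emph{isolated} if $N(e,y)<\eta(y-e+1)$ for some $y\geq e$. We
  bound the density of isolated positions by the covering argument of the
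  classical maximal inequality. By periodicity, the witnesses $[e,y]$ can be
  chosen of bounded length. Starting from $0$, repeatedly take the first
  isolated position not yet covered, and cover it with its witness. These
  intervals are disjoint, they cover all non-negative isolated positions, and
  $S$ fills less than a fraction $\eta$ of each. So the isolated positions
  have density at most $\eta$.

  If $e\in S$ is not isolated and satisfies~\eqref{eq:phi}, then the integer
  $R_{2T}-e+1$ is at most $N(e,R_{2T})/\eta$, hence at most $h'$
  by~\eqref{eq:growth}. Thus $e$ is $(2T,h')$-slow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slow}]
  We begin with $T=1$. If $H(a)\geq300A^2\Lambda$, then at least
  $200A^2\Lambda$ words $x[a..a+i)$ with $i\geq m$ are blocks. By $(\star)$,
  distinct residues $a$ give distinct words, so these positions $a$ have
  density at most $1/(200\Lambda)$. The positions $e$ such that
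  $[e,e+\Lambda]$ contains one of them have density at most $0.01$. All other
  positions are $(1,h_1)$-slow, where $h_1=301A^2\Lambda$.

  We now apply Lemma~\ref{lem:double} for $T=1,2,4,\dots,8A^2$ in turn, with
  $h=h_T$, and call $h_{2T}$ the resulting $h'$. Note that $h_{2T}\geq h_T$.
  At step $T$ we choose
  $$r=\frac TA,\qquad\rho=\min(r,1/r),\qquad z=\frac1{r^2},\qquad
  \eta=\frac{\sqrt\rho}{200}.$$
  The values of $r$ are distinct powers of two, so
  $\sum\sqrt\rho\leq1+2/(\sqrt2-1)<6$. The total loss of density is thus less
  than $0.06$, and the $(16A^2,h_{16A^2})$-slow positions have density at
  least $0.93$.

  It remains to bound $h_{16A^2}$. At each step,
  $$\ln\frac{h_{2T}}{h_T}\leq\ln\frac{9(T+1)}{\eta}
  +A\left(r\ln\Bigl(1+\frac1{r^2}\Bigr)
    +8200\,\frac{\ln(1+r^2)}{r\sqrt\rho}\right).$$
  Since $\rho\geq1/(8A)$, the first term is $O(\log A)$. There are $O(\log A)$
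  steps, so these terms add up to $O(\log^2A)=O(A)$. The expression in the
  large brackets is at most
  $$r\ln(1+r^{-2})+8200\sqrt r\quad\text{if }r\leq1,\qquad
  \frac1r+8200\,\frac{\ln(1+r^2)}{\sqrt r}\quad\text{if }r\geq1.$$
  In both cases it is $O(\rho^{1/4})$, so its sum over all steps is $O(1)$. All
  the implied constants are absolute, and therefore
  $h_{16A^2}\leq2^{O(A)}h_1\leq2^{CA}\Lambda$ for an absolute constant $C$.
\end{proof}

\section{Future work}
\label{sec:future}

The on-line ratio is now known up to a constant factor, but the off-line one
is not: between NP-hardness and Theorem~\ref{thm:upper} there is room for a
logarithmic or even constant ratio in polynomial time.
Theorem~\ref{thm:lower} shows that such an algorithm would have to look far
ahead. Our hard words say nothing about look-ahead $\sqrt n$, which is about
the length of their longest rounds, and we do not know whether the ratio drops
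at that point.

We have also made no effort on constants, and the guarantee for $\sync$ is a
worst-case one. On words that compress poorly, its old blocks may well make it
worse than the greedy parser. An off-line encoder can simply keep the better
of the two parsings. It would be useful to have a single on-line parser with
ratio $O(\log^2n)$ that never makes more than $1+o(1)$ times as many blocks as
the greedy one.

\end{document}
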